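# A short proof of Lee's extension of the Lindström–Gessel–Viennot theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee showed that non-intersecting path families with arbitrary endpoints in an upward planar digraph are counted, without signs, by a determinant of signed path counts. We give a one-page proof. Draw a horizontal ray to the right from each endpoint, and change the sign of an edge once for each ray it meets. Up to row and column signs, Lee's matrix is the ordinary Lindström–Gessel–Viennot matrix for these weights. Looking at two paths at a time shows that the new signs cancel the sign of the permutation.

## 1. The theorem

Let $\widetilde G$ be an *$st$-planar graph*: a finite acyclic digraph embedded in the plane, with a unique source $s$ and a unique sink $t$, both on the outer face. Its left boundary is a path $\beta$ from $s$ to $t$. All paths are directed. Let $G$ be a subgraph of $\widetilde G$ with edge weights $\operatorname{wt}(e)$ in a commutative ring. The weight of a path, or of a tuple of paths, is the product of the weights of its edges.

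Let $U=\{u_1,\dots,u_n\}$ and $V=\{v_1,\dots,v_n\}$ be two $n$-element sets of vertices of $G$. We call $u_1,\dots,u_n,v_1,\dots,v_n$ the $2n$ *marks*. The sets may overlap, and a vertex of $U\cap V$ then carries two marks (see Section 3).

A *family of type* $\pi\in\mathfrak S_n$ is a tuple $P=(p_1,\dots,p_n)$, where $p_i$ is a path in $G$ from $u_i$ to $v_{\pi(i)}$. We write $\pi_P$ for its type. Let $\mathscr P_0$ be the set of families, of any type, whose paths are pairwise vertex-disjoint.

Let $\lambda_i$ be the leftmost path in $\widetilde G$ from $s$ to $u_i$, and let $\rho_j$ be the leftmost path from $v_j$ to $t$. A path $p$ from $u_i$ to $v_j$ extends to the path $\hat p=\lambda_i\,p\,\rho_j$ from $s$ to $t$. Let $L(p)$ be the set of marks in the closed region bounded by $\beta$ and $\hat p$. Define the $n\times n$ matrix $M$ by
$$
M_{ij}=\sum_{p:\,u_i\to v_j}(-1)^{|L(p)|}\operatorname{wt}(p),
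$$
where the sum is over paths in $G$.

**Theorem** (Lee [8, Theorem 2.4]).
$$
\sum_{P\in\mathscr P_0}\operatorname{wt}(P)=\pm\det M .
$$

Lee writes the right side as $|\det M|$. The sign does not depend on the weights, and we compute it in (4).

### Previous work

The starting point is the classical lemma of Lindström [9] and Gessel–Viennot [3], which goes back to Karlin and McGregor [4]; see also [10].

**LGV lemma.** *In a finite acyclic digraph with edge weights $\omega$ in a commutative ring,*
$$
\det\Big(\sum_{p:\,u_i\to v_j}\omega(p)\Big)_{i,j=1}^n=\sum_{P\in\mathscr P_0}\operatorname{sgn}(\pi_P)\,\omega(P).
$$

To recall the proof, expand the determinant as a signed sum over all families. In an intersecting family, take the first shared vertex in a fixed ordering of the vertices, and swap the tails of the two lowest-indexed paths through it. This involution preserves the weight and reverses the sign.

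Lee credits Krattenthaler with the idea of attaching signs to paths, in the case of hexagons with an odd triangular hole. The only proof of the general theorem that I know of is Lee's [8, Sections 3–4]. It has four stages:

1. It shows that the tail swap preserves path signs.
2. It defines transversal intersection numbers and determines how their parity changes when a path is replaced.
3. It compares two families whose types differ by a transposition, by building an augmented planar graph.
4. It shows that the augmentation preserves relative path signs.

There is also related work on Kasteleyn's method for perfect matchings [5]. Kuperberg [7] relates LGV matrices to Kasteleyn matrices when the endpoints lie on the outer face. Speyer has a short topological proof of Kasteleyn's theorem, presented in [2]. Neither result concerns the matrix $M$.

### What is new

The theorem is Lee's, and the contribution here is the proof. It uses none of the four stages above. It applies the LGV lemma once and then computes the sign of a single non-intersecting family directly. The geometric fact behind the computation is that two disjoint rising curves cannot change their left-to-right order. The proof also gives the global sign, and shows that any fixed paths $\lambda_i,\rho_j$ may replace the leftmost ones.

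Two ingredients are familiar from other settings. Changing signs along a cut that starts at a hole is a standard device in dimer theory. The count in Step 2 is a form of the usual relation between crossings of a matching and the sign of a permutation, as used for Pfaffians in [10].

## 2. The proof

As in [8], we work in an upward drawing. Precisely, we assume that distinct vertices have distinct heights ($y$-coordinates), and that every edge is *rising*, meaning that the height increases strictly along it. This standard normalization can be achieved by an orientation-preserving homeomorphism of the plane, which changes no set $L(p)$. The Appendix includes a proof for completeness.

Number the $u_i$ from bottom to top, and likewise the $v_j$. This only permutes the rows and columns of $M$.

### Step 1. Move the signs onto the edges

From each of the $2n$ marks, draw the closed horizontal ray going to the right. For a path $p$, possibly a single edge, let $r(p)$ be the number of rays that meet $p$ at a point other than its initial vertex. A path meets each horizontal line at most once, so
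$$
r(p)=\sum_{e\in p}r(e).
$$

All marks lie on or to the right of $\beta$. Hence a mark belongs to $L(p)$ exactly when its ray meets $\hat p$. For a path $p$ from $u_i$ to $v_j$, this gives
$$
|L(p)|=a_i+r(p)+b_j ,
$$
where $a_i$ is the number of rays meeting $\lambda_i$, and $b_j=r(\rho_j)$. Therefore
$$
M_{ij}=(-1)^{a_i+b_j}N_{ij},\qquad\text{where}\quad N_{ij}=\sum_{p:\,u_i\to v_j}\ \prod_{e\in p}(-1)^{r(e)}\operatorname{wt}(e). \tag{1}
$$
Apply the LGV lemma to the edge weights $(-1)^{r(e)}\operatorname{wt}(e)$. Writing $\operatorname{inv}$ for the number of inversions, we get
$$
\det N=\sum_{P\in\mathscr P_0}(-1)^{\operatorname{inv}(\pi_P)+\sum_i r(p_i)}\operatorname{wt}(P). \tag{2}
$$
It remains to show that the parity of the exponent does not depend on $P$.

### Step 2. Look at two paths at a time

Fix $P\in\mathscr P_0$, of type $\pi$. The rays from the two ends of $p_i$ together contribute $1$ to $r(p_i)$ if $p_i$ has positive length, and $0$ otherwise. Since the paths are disjoint, $p_i$ has positive length exactly when $u_i\notin V$. Thus
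$$
\sum_i r(p_i)=|U\setminus V|+\sum_{i<j}c_{ij},
$$
where $c_{ij}$ counts the rays that start at an end of one of $p_i,p_j$ and meet the other path. Such a ray cannot pass through the other path's initial vertex, because vertices have distinct heights.

Let $i<j$, so that $p_j$ starts higher than $p_i$. Call the pair *separated* if $p_i$ ends lower than $p_j$ starts. A separated pair has $c_{ij}=0$ and $\pi(i)<\pi(j)$.

If the pair is not separated, the heights common to the two paths form a nonempty interval. The paths are disjoint, so by the intermediate value theorem one of them stays to the left of the other throughout this interval. Exactly two of their four marks have heights in the interval: $u_j$, and the lower of $v_{\pi(i)},v_{\pi(j)}$. The ray from such a mark meets the other path exactly when the mark belongs to the left path. There are two cases.

- If $\pi(i)<\pi(j)$, these two marks belong to different paths, so $c_{ij}=1$.
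- If $\pi(i)>\pi(j)$, both belong to $p_j$, so $c_{ij}$ is $0$ or $2$.

Hence $c_{ij}+\mathbf 1_{\pi(i)>\pi(j)}$ is even for separated pairs and odd for all other pairs.

The number of separated pairs is
$$
d=\#\{(v,u)\in V\times U:\ v\text{ is lower than }u\},
$$
through the bijection $(i,j)\mapsto(v_{\pi(i)},u_j)$. Indeed, if $v_{\pi(i)}$ is lower than $u_j$, then so is $u_i$, and $i<j$ holds automatically. Summing over all pairs $i<j$ gives
$$
\operatorname{inv}(\pi)+\sum_i r(p_i)\equiv |U\setminus V|+\binom n2-d \pmod 2. \tag{3}
$$
The right side does not depend on $P$. By (1), (2) and (3),
$$
\det M=(-1)^{\sum_i a_i+\sum_j b_j}\det N,
\qquad
\det N=(-1)^{|U\setminus V|+\binom n2-d}\sum_{P\in\mathscr P_0}\operatorname{wt}(P). \tag{4}
$$
This proves the theorem. ∎

## 3. Remarks

**An example.** Take the square lattice with north and east steps of weight $1$, and
$$
u_1=(2,0),\quad u_2=(0,2),\quad v_1=(3,3),\quad v_2=(4,4).
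$$
Up to translation, this is [8, Example 2.6]. Rotate the picture counterclockwise by slightly less than $45^\circ$. Then
$$
N=\begin{pmatrix}4&-13\\-4&3\end{pmatrix},\qquad \det N=-40 .
$$
Here $|U\setminus V|+\binom22-d=2+1-0$ is odd, so (4) gives $40$ families, in agreement with [8].

**Coinciding marks.** A vertex of $U\cap V$ must be counted twice in $L(p)$, as Lee does in the case $b=0$ of [8, Theorem 5.1]. To see why, take three internally disjoint paths of length two from $s$ to $t$, and let $w$ be the midpoint of the middle one. For $U=\{s,w\}$ and $V=\{w,t\}$ there are two non-intersecting families. With unit weights, counting $w$ only once would make every entry of $M$ equal to $-1$, and the determinant would vanish.

**Types need not be linked by transpositions.** The argument for [8, Lemma 3.2] compares non-intersecting families whose types differ by one transposition. The types that actually occur need not be connected by such moves. For the hexagon with an even hole in [8, Figure 2], several types occur and all have the same sign. That approach therefore needs a further step to compare arbitrary families. The issue does not arise here, since (3) is proved for each family separately.

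**Infinite graphs.** The general conventions of [8] allow locally finite graphs. When the sums defining $M$ are finite, this reduces to the finite case. Both sides of the theorem vanish unless every mark is an end of some path from $U$ to $V$. If every mark is, replace $\widetilde G$ by the union of $\beta$ and the finitely many paths $\hat p$. This changes neither side.

## Appendix. The upward drawing

It is classical that $st$-planar graphs can be drawn upward [1, 6], and Lee's proof also relies on this. Here is the precise form used above. It covers arbitrary plane embeddings, including drawings with horizontal edges.

**Fact.** *Let $h$ be an injective real function on the vertices of $\widetilde G$ that increases along edges; one exists by acyclicity. There is an orientation-preserving homeomorphism of the plane after which every vertex $w$ has height $h(w)$ and every edge is rising.*

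*Proof.* We use the Schoenflies theorem: a homeomorphism between two simple closed curves in the plane extends to the whole plane, and hence to the closed discs they bound. Call a region
$$
\{(x,y): y_0\le y\le y_1,\ f(y)\le x\le g(y)\}
$$
a *lens* if $y_0<y_1$ and the functions $f,g$ are continuous, agree at $y_0$ and $y_1$, and satisfy $f<g$ in between.

We may assume $s\ne t$. Add two auxiliary edges from $s$ to $t$ in the outer face, so that together they enclose the graph. Map them to the two sides of a lens, with $s$ and $t$ at their prescribed heights.

Suppose that a subgraph $H$ containing these two edges is in the required position, and that each of its bounded faces is the interior of a lens. If some edge is not in $H$, extend it backward and forward until it first meets $H$ in each direction. This is possible because the graph is acyclic and $H$ contains its only source and sink. We obtain a path $q$ through the interior of one lens, joining boundary vertices $w,w'$ with $h(w)<h(w')$.

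Join $w$ to $w'$ by the rising arc $q'$ given by
$$
x=(1-\theta(y))f(y)+\theta(y)g(y),\qquad h(w)\le y\le h(w').
$$
Here $\theta$ is continuous, equals $0$ or $1$ at each end according to the side containing that endpoint, and lies in $(0,1)$ elsewhere. The arc $q'$ cuts the lens into two lenses.

Map $q$ homeomorphically onto $q'$, sending its vertices to their prescribed heights. Apply the Schoenflies theorem on each side of $q$ to extend this map to a homeomorphism of the lens that fixes its boundary. Extend it by the identity outside the lens. Now $H\cup q$ satisfies the induction hypothesis.

When all edges have been placed, delete the two auxiliary edges. If the resulting homeomorphism reverses orientation, compose it with $(x,y)\mapsto(-x,y)$. ∎
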